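\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{Rk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\tG}{\widetilde{\mathrm{G}}_2}
\newcommand{\tph}{\widetilde{\varphi}}
\newcommand{\tps}{\widetilde{\psi}}

\title[Unboundedness of the Donaldson--Hitchin functionals]{A short proof of the unboundedness above and below of the Donaldson--Hitchin functionals}
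\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives an elementary proof of Mayther's theorem that, on any compact 7-orbifold with boundary, the Donaldson--Hitchin functionals on $\G$ 4-forms, $\tG$ 3-forms and $\tG$ 4-forms have infimum zero and supremum infinity. In all three cases, the volume along a suitable line of forms is a power of a $2\times2$ determinant. One rapid oscillation along that line multiplies the functional by approximately any prescribed factor. The same argument shows that the functional on $\G$ 3-forms has infimum zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $\theta^1,\dots,\theta^7$ be the coordinate covectors of $\R^7$, abbreviate $\theta^i\w\dots\w\theta^k$ to $\theta^{i\dots k}$, and let $\sigma_0$ be one of the four forms
\begin{align*}
\varphi_0 &= \theta^{123}+\theta^{145}+\theta^{167}+\theta^{246}-\theta^{257}-\theta^{347}-\theta^{356},\\
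\tph_0 &= \theta^{123}-\theta^{145}-\theta^{167}+\theta^{246}-\theta^{257}-\theta^{347}-\theta^{356},\\
\psi_0 &= \theta^{4567}+\theta^{2367}+\theta^{2345}+\theta^{1357}-\theta^{1346}-\theta^{1256}-\theta^{1247},\\
\tps_0 &= \theta^{4567}-\theta^{2367}-\theta^{2345}+\theta^{1357}-\theta^{1346}-\theta^{1256}-\theta^{1247}.
\end{align*}
Write $p$ for its degree. Let $M$ be a compact, oriented 7-manifold or 7-orbifold, with possibly empty boundary. A smooth $p$-form $\sigma$ on $M$ is a \emph{$\sigma_0$-form} if at each point it equals $\sigma_0$ in some positively oriented coframe. The wedge product of that coframe defines a volume form $\vol_\sigma$. In the order listed, the four choices of $\sigma_0$ give the $\G$ 3-forms, $\tG$ 3-forms, $\G$ 4-forms and $\tG$ 4-forms.

Denote by $\Omega^{p-1}(M;\partial M)$ the space of $(p-1)$-forms which vanish at every point of $\partial M$. For a closed $\sigma_0$-form $\sigma$, put
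\[
[\sigma]^\partial=\bigl\{\sigma'\in\sigma+\dd\Omega^{p-1}(M;\partial M)\;\big|\;\sigma'\text{ is a $\sigma_0$-form}\bigr\}.
\]
The \emph{Donaldson--Hitchin functional} is the total volume
\[
\cH^\partial:[\sigma]^\partial\to(0,\infty),\qquad \cH^\partial(\sigma')=\int_M\vol_{\sigma'}.
\]
As in \cite{M1}, its four instances are written $\cH_3^\partial$, $\tH_3^\partial$, $\cH_4^\partial$ and $\tH_4^\partial$. Functionals of this kind were introduced on closed manifolds by Hitchin \cite{H1,H2}, and the boundary version for $\G$ 3-forms by Donaldson \cite{D1,D2}. Their critical points are the torsion-free structures in the given class.

Our purpose is to give a short proof of the following theorem of Mayther.

\begin{Thm}[{\cite[Thm.~1.1]{M1}}]\label{main}
Let $M$ be a compact, oriented 7-manifold or 7-orbifold with possibly empty boundary, and let $\sigma$ be a closed $\G$ 4-form, $\tG$ 3-form or $\tG$ 4-form on $M$. Then
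\[
\inf_{\sigma'\in[\sigma]^\partial}\cH^\partial(\sigma')=0
\qquad\text{and}\qquad
\sup_{\sigma'\in[\sigma]^\partial}\cH^\partial(\sigma')=\infty.
\]
\end{Thm}

A few more lines recover the companion result for the remaining functional.

\begin{Thm}[{\cite[Thm.~1.2]{M1}}]\label{second}
If $\phi$ is a closed $\G$ 3-form on such an $M$, then the infimum of $\cH_3^\partial$ over $[\phi]^\partial$ is $0$.
\end{Thm}

The proof in \cite{M1} starts from the Hessian of the functional, expressed through the type decomposition of forms, and evaluates it on six test forms. This yields perturbations which change the volume of a flat ball by a fixed factor close to $1$. They are transferred to small geodesic balls by rescaling and spread over $M$ by the Vitali covering theorem, and the whole construction is then iterated. In the $\tG$ cases, a field of Cartan involutions is chosen at each stage in order to define the balls. For closed $M$, Mayther later gave a second proof of the unboundedness above \cite[Thm.~4.1]{M3}. It rests on relative $h$-principles, due to Crowley--Nordstr\"om \cite{CN} for $\G$ 4-forms and proved in \cite{M3} by convex integration for $\tG$-forms. These are the only earlier proofs of which we are aware.

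The proof below treats the three functionals and the two bounds at once. Given $\lambda>0$, a linear substitution produces a segment of $\sigma_0$-forms on $\R^7$, centred at $\sigma_0$ and with direction divisible by $\theta^7$, whose endpoints both have $\lambda$ times the volume of $\sigma_0$ (Lemma~\ref{algebra}). Divisibility by $\theta^7$ lets an exact perturbation oscillate between these endpoints (Lemma~\ref{local}). Doing so on finitely many disjoint open sets multiplies $\cH^\partial$ by approximately $\lambda$ (Proposition~\ref{global}). No Hessian, type decomposition, induced metric, covering theorem, iteration or $h$-principle is needed.

The ingredients have precedents. The oscillation is the simple laminate of the calculus of variations, which is also the basic step of convex integration \cite{Gr}. For exterior forms, Bandyopadhyay--Dacorogna--Sil \cite{BDS} use it to show that quasiconvex integrands are convex in directions divisible by a covector. The splittings of $\sigma_0$ along $\theta^7$ are the familiar ones which relate $\G$- and $\tG$-structures to $\mathrm{SU}(3)$- and $\SL(3;\R)$-structures in dimension six; see \cite{CLSS}. Volumes of $\G$ 3-forms are computed by a substitution in \cite[Lem.~2.1]{M2}, and the idea of perturbing on disjoint sets which fill most of the smooth interior comes from \cite{M1}. What this paper adds is Lemma~\ref{algebra}, and the observation that a single laminate then suffices.

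\section{Preliminaries}

\subsection{Orbifolds}

We use the conventions of \cite[\S2.1]{M1}, so that $M$ is locally the quotient of an open subset of $\R^7$, or of a half-space, by a finite subgroup of $\GL(7;\R)$. In such a chart, the boundary points and singular points lie in finitely many proper linear subspaces. They form a closed null set in $M$, whose complement $M^\circ$ is an oriented manifold without boundary. All our perturbations have the form $\dd\alpha$ with $\alpha$ compactly supported in $M^\circ$. Extended by zero, such an $\alpha$ lies in $\Omega^{p-1}(M;\partial M)$. A \emph{coordinate ball} will mean an open Euclidean ball whose closure lies in a chart of $M^\circ$.

\subsection{The volume of $\G$- and $\tG$-forms}

Let $\GL_+(7;\R)$ act on $(\R^7)^*$, and hence on exterior forms by substitution. The definition of $\vol_\sigma$ rests on the standard fact that the stabiliser of $\sigma_0$, namely $\G$ or $\tG$, is a 14-dimensional subgroup of $\SL(7;\R)$ (see \cite{Br,H2}, or the summary in \cite[\S2.2]{M1}). We need nothing else about these groups. As $49-14=35=\dim\bigwedge^p(\R^7)^*$, the orbit $\cO=\GL_+(7;\R)\cdot\sigma_0$ is open, and
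\[
v:\cO\to(0,\infty),\qquad v(g\cdot\sigma_0)=\det g
\]
is a well-defined smooth function. In an oriented chart we identify $\dd x^i$ with $\theta^i$. A $\sigma_0$-form is then a smooth map $\sigma$ with values in $\cO$, and $\vol_\sigma=v(\sigma)\,\dd x^{1\dots7}$.

\section{Local perturbations which multiply the volume by a given factor}

\begin{Defn}\label{adm}
A number $\lambda>0$ is \emph{admissible} for $\sigma_0$ if there is $\beta\in\bigwedge^{p-1}(\R^7)^*$ such that $\gamma=\theta^7\w\beta$ satisfies
\[
\sigma_0+t\gamma\in\cO\ \text{ for all } t\in[-1,1]
\qquad\text{and}\qquad
v(\sigma_0+\gamma)=v(\sigma_0-\gamma)=\lambda.
\]
\end{Defn}

\begin{Lem}\label{algebra}
Every $\lambda>0$ is admissible for each of $\psi_0$, $\tps_0$ and $\tph_0$.
\end{Lem}

\begin{proof}
In each case there is a splitting $\langle\theta^1,\dots,\theta^6\rangle=L\oplus L'$, with $m=\dim L\geqslant2$, and a decomposition
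\[
\sigma_0=\tau+\theta^7\w\mu,\qquad \tau,\mu\in\textstyle\bigwedge^\bullet(L\oplus L'),
\]
in which \emph{each term of $\tau$ has $0$ or $m$ factors from $L$, and each term of $\mu$ has exactly one}. For $\psi_0$ (upper signs) and $\tps_0$ (lower signs), take $L=\langle\theta^3,\theta^4\rangle$, $L'=\langle\theta^1,\theta^2,\theta^5,\theta^6\rangle$ and
\[
\tau=\pm\theta^{2345}-\theta^{1346}-\theta^{1256},\qquad
\mu=\theta^{124}-\theta^{135}\mp\theta^{236}-\theta^{456}.
\]
For $\tph_0$, put $a^i=\theta^i+\theta^{7-i}$ and $b^i=\theta^i-\theta^{7-i}$ for $i=1,2,3$, and take $L=\langle a^1,a^2,a^3\rangle$, $L'=\langle b^1,b^2,b^3\rangle$ and
\[
\tau=\theta^{123}-\theta^{145}+\theta^{246}-\theta^{356}=\tfrac12\bigl(a^{123}+b^{123}\bigr),\qquad
\mu=-\theta^{16}-\theta^{25}-\theta^{34}=\tfrac12\sum_{i=1}^3a^i\w b^i.
\]

For $A\in\operatorname{End}(L)$, let $\mu_A$ be the result of applying $A$ to the $L$-factor of each term of $\mu$. It is linear in $A$, and $\mu_{\Id}=\mu$. If $\det A>0$, put $r=(\det A)^{1/m}$ and let $g$ be the substitution which acts by $r^{-1}A$ on $L$, is the identity on $L'$, and sends $\theta^7$ to $r\theta^7$. Since $\det(r^{-1}A)=1$, we have $g\cdot\tau=\tau$ and $\det g=r$. Also $g\cdot(\theta^7\w\mu)=r\theta^7\w r^{-1}\mu_A=\theta^7\w\mu_A$. Therefore
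\begin{equation}\label{det}
\tau+\theta^7\w\mu_A\in\cO
\quad\text{and}\quad
v\bigl(\tau+\theta^7\w\mu_A\bigr)=(\det A)^{1/m}
\qquad\text{whenever }\det A>0.
\end{equation}

In any basis of $L$, let
\[
N=\begin{pmatrix}0&1\\ 1-\lambda^m&0\end{pmatrix},
\]
with a row and a column of zeros appended if $m=3$. Take $\beta=\mu_N$, so that $\sigma_0+t\gamma=\tau+\theta^7\w\mu_{\Id+tN}$. The determinant $\det(\Id+tN)=(1-t^2)+t^2\lambda^m$ is positive for $|t|\leqslant1$ and equals $\lambda^m$ at $t=\pm1$. Now apply \eqref{det}.
\end{proof}

In the next lemma, $\sigma_0$ may be any of the four model forms.

\begin{Lem}\label{local}
Let $\lambda$ be admissible for $\sigma_0$, let $\sigma$ be a $\sigma_0$-form on $M$ and let $\ep>0$. Each point of $M^\circ$ lies in a coordinate ball $B$ with the following property. For every open $U\subseteq B$, there is a $(p-1)$-form $\alpha$, compactly supported in $U$, such that $\sigma+\dd\alpha$ is a $\sigma_0$-form and
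\[
\int_U\bigl|\vol_{\sigma+\dd\alpha}-\lambda\,\vol_\sigma\bigr|\leqslant2\ep\int_U\vol_\sigma.
\]
\end{Lem}

\begin{proof}
Let $\gamma=\theta^7\w\beta$ be as in Definition~\ref{adm}. Choose oriented coordinates centred at the given point, in which $\sigma(0)=\sigma_0$. Because $\cO$ is open, $[-1,1]$ is compact and $v$ is continuous, there is a coordinate ball $B\subset(-\frac12,\frac12)^7$ about $0$ such that the compact set
\[
Z=\bigl\{\sigma(x)+t\gamma\;\big|\;x\in\overline B,\ |t|\leqslant1\bigr\}
\]
lies in $\cO$, and
\begin{equation}\label{ends}
|v(\sigma\pm\gamma)-\lambda v(\sigma)|\leqslant\ep\,v(\sigma)\quad\text{on }B.
\end{equation}

Let $U\subseteq B$ be open and non-empty (the empty case is trivial), and let $\delta>0$. Choose a smooth, compactly supported $\chi:U\to[0,1]$ which equals $1$ off a subset of $U$ of Lebesgue measure less than $\delta$. By mollifying the zigzag $y\mapsto\operatorname{dist}(y,\mathbb Z)$, choose a smooth 1-periodic $h:\R\to\R$ with $|h'|\leqslant1$ everywhere and $|h'|=1$ off a set of measure less than $\delta$ in each period. For positive integers $k$, set
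\[
\alpha_k=\tfrac1k\,\chi\,h(kx^7)\,\beta
\qquad\text{and}\qquad
t_k=\chi\,h'(kx^7).
\]
Then $|t_k|\leqslant1$. Since $kx^7$ runs through exactly $k$ periods across the unit cube, $t_k=\pm1$ off a subset of $U$ of measure less than $2\delta$. Moreover
\begin{equation}\label{osc}
\sigma+\dd\alpha_k=(\sigma+t_k\gamma)+\tfrac1k\,h(kx^7)\,\dd\chi\w\beta.
\end{equation}
The first term takes values in $Z$, and the second tends to $0$ uniformly as $k\to\infty$. As $v$ is uniformly continuous on a compact neighbourhood of $Z$ in $\cO$, we may fix $k$ so large that $\sigma+\dd\alpha_k$ is a $\sigma_0$-form and $|v(\sigma+\dd\alpha_k)-v(\sigma+t_k\gamma)|\leqslant\delta$ on $U$.

The quantity $|v(\sigma+t_k\gamma)-\lambda v(\sigma)|$ is at most $\ep\,v(\sigma)$ where $t_k=\pm1$, by \eqref{ends}, and at most $C=(1+\lambda)\max_Zv$ elsewhere. Hence
\[
\int_U\bigl|\vol_{\sigma+\dd\alpha_k}-\lambda\,\vol_\sigma\bigr|\leqslant\ep\int_U\vol_\sigma+(1+2C)\delta.
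\]
The constant $C$ does not depend on $\delta$, so $\alpha=\alpha_k$ is as required if $\delta$ was chosen small enough.
\end{proof}

\section{The unboundedness above and below of $\cH_4^\partial$, $\tH_3^\partial$ and $\tH_4^\partial$}

Compactness now turns Lemma~\ref{local} into a global statement, again for any of the four model forms.

\begin{Prop}\label{global}
If $\lambda$ is admissible for $\sigma_0$ and $\sigma$ is a closed $\sigma_0$-form on $M$, then $\cH^\partial$ takes values arbitrarily close to $\lambda\,\cH^\partial(\sigma)$ on $[\sigma]^\partial$.
\end{Prop}

\begin{proof}
Let $\ep>0$. Since $M\setminus M^\circ$ is null, there is a compact $K\subseteq M^\circ$ with $\int_{M\setminus K}\vol_\sigma\leqslant\ep\,\cH^\partial(\sigma)$. Cover $K$ by finitely many balls $B_1,\dots,B_n$ from Lemma~\ref{local}, and put
\[
U_i=B_i\setminus\bigl(\overline B_1\cup\dots\cup\overline B_{i-1}\bigr).
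\]
These open sets are disjoint, and they cover $K$ up to a subset of the null set $\bigcup_i\partial B_i$. Apply Lemma~\ref{local} to each $U_i$, let $\alpha$ be the sum of the resulting forms, and set $\sigma'=\sigma+\dd\alpha$. The summands have disjoint compact supports in $M^\circ$, so $\sigma'\in[\sigma]^\partial$. As $\sigma'=\sigma$ outside $\bigcup_iU_i$,
\[
\bigl|\cH^\partial(\sigma')-\lambda\,\cH^\partial(\sigma)\bigr|
\leqslant2\ep\sum_{i=1}^n\int_{U_i}\vol_\sigma+|1-\lambda|\int_{M\setminus K}\vol_\sigma
\leqslant\bigl(2+|1-\lambda|\bigr)\,\ep\,\cH^\partial(\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{algebra}, Proposition~\ref{global} applies to every $\lambda>0$. The image of $\cH^\partial$ is therefore dense in $(0,\infty)$, so its infimum is $0$ and its supremum is $\infty$.
\end{proof}

\begin{Rk}
The image is in fact all of $(0,\infty)$. For $s\in[0,1]$, the form $\sigma+st_k\gamma$ also takes values in $Z$, so \eqref{osc} shows that for large $k$ the whole segment from $\sigma$ to $\sigma'$ lies in $[\sigma]^\partial$. The intermediate value theorem applies along it.
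\end{Rk}

\section{The unboundedness below of $\cH_3^\partial$}

For $\G$ 3-forms, only Lemma~\ref{algebra} needs replacing. The volume formula used below is a special case of \cite[Lem.~2.1(1)]{M2}, and we include its proof.

\begin{Lem}\label{algebra3}
Every $\lambda\in(0,1)$ is admissible for $\varphi_0$.
\end{Lem}

\begin{proof}
Write $\varphi_0=\tau+\theta^7\w(\theta^{16}-\theta^{25}-\theta^{34})$, where $\tau=\theta^{123}+\theta^{145}+\theta^{246}-\theta^{356}$. Given $c_1,c_2,c_3>0$, put $r=(c_1c_2c_3)^{1/3}$. Let $g$ multiply $\theta^7$ by $r$, and multiply both $\theta^i$ and $\theta^{7-i}$ by $(c_i/r)^{1/2}$ for $i=1,2,3$. Each term of $\tau$ has one factor from each of these three pairs, so $g$ fixes $\tau$. Thus
\[
g\cdot\varphi_0=\tau+\theta^7\w\bigl(c_1\theta^{16}-c_2\theta^{25}-c_3\theta^{34}\bigr)
\qquad\text{and}\qquad\det g=r.
\]
Take $\beta=\kappa(\theta^{16}+\theta^{25})$ with $\kappa=(1-\lambda^3)^{1/2}$. For $|t|\leqslant1$, the choice $(c_1,c_2,c_3)=(1+\kappa t,1-\kappa t,1)$ shows that $\varphi_0+t\gamma\in\cO$ and $v(\varphi_0+t\gamma)=(1-\kappa^2t^2)^{1/3}$. This equals $\lambda$ at $t=\pm1$.
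\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Combine Lemma~\ref{algebra3} with Proposition~\ref{global}, and let $\lambda\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS} S.~Bandyopadhyay, B.~Dacorogna and S.~Sil, \emph{Calculus of variations with differential forms}, J. Eur. Math. Soc. \textbf{17} (2015), 1009--1039; arXiv:1712.00272.

\bibitem{Br} R.~L.~Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. \textbf{126} (1987), 525--576.

\bibitem{CLSS} V.~Cort\'es, T.~Leistner, L.~Sch\"afer and F.~Schulte-Hengesbach, \emph{Half-flat structures and special holonomy}, Proc. Lond. Math. Soc. \textbf{102} (2011), 113--158.

\bibitem{CN} D.~Crowley and J.~Nordstr\"om, \emph{New invariants of $\G$-structures}, Geom. Topol. \textbf{19} (2015), 2949--2992; arXiv:1211.0269.

\bibitem{D1} S.~Donaldson, \emph{Boundary value problems in dimensions seven, four and three related to exceptional holonomy}, arXiv:1708.01649.

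\bibitem{D2} S.~Donaldson, \emph{An elliptic boundary value problem for $\G$-structures}, Ann. Inst. Fourier \textbf{68} (2018), 2783--2809.

\bibitem{Gr} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{H1} N.~Hitchin, \emph{The geometry of three-forms in six and seven dimensions}, arXiv:math/0010054.

\bibitem{H2} N.~Hitchin, \emph{Stable forms and special metrics}, Contemp. Math. \textbf{288} (2001), 70--89.

\bibitem{M1} L.~H.~Mayther, \emph{Unboundedness above and below of the Donaldson--Hitchin functionals on $\G$- and $\tG$-forms}, arXiv:2308.15438.

\bibitem{M2} L.~H.~Mayther, \emph{Unboundedness above of the Hitchin functional on $\G$ 3-forms and associated collapsing results}, arXiv:2308.07315.

\bibitem{M3} L.~H.~Mayther, \emph{Relative $h$-principles for closed stable forms}, arXiv:2309.08721.

\end{thebibliography}

\end{document}
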